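\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Taylor diffusion in compressible Gaussian flows]
{On Taylor diffusion in compressible Gaussian flows without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

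\subjclass[2020]{60F17, 60K37, 76F25}
\keywords{passive tracer; Gaussian velocity field; Lagrangian stationarity; invariance principle}

\begin{abstract}
We consider a particle carried by a time dependent Gaussian velocity field on $\R^d$, with or without molecular diffusion. The field may be compressible, and the relaxation rates of its modes may accumulate at zero. Under a condition slightly stronger than the convergence of the Taylor--Kubo integral, we prove that the increments of the trajectory converge in total variation to a stationary process, that the particle has a deterministic asymptotic velocity, and that its fluctuations converge to a nondegenerate Brownian motion. No smallness is assumed, and the threshold exponent is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$ and $\kappa\ge0$. We study the passive tracer equation
\begin{equation}\label{tracer}
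dX_t=b(t,X_t)\,dt+\sqrt\kappa\,dB_t,\qquad X_0=0,
\end{equation}
on $\R^d$. Here $B$ is a standard Brownian motion and $b$ is an independent centred Gaussian vector field, stationary in time and space. We take $b$ to be a superposition of damped waves, with covariance
\begin{equation}\label{cov}
R(t,x):=\E[b(t,x)\otimes b(0,0)]
=\re\int e^{-\gamma|t|+i(k\cdot x-\omega t)}\,\sigma(d\lambda).
\end{equation}
The variable $\lambda=(k,\omega,\gamma)$ ranges over $\R^d\times\R\times(0,\infty)$, and $\sigma$ is a measure with values in the nonnegative Hermitian $d\times d$ matrices. Setting $\nu=\tr\sigma$, we assume that
\begin{equation}\label{hyp}
\int(1+|\lambda|)^5(1+\gamma^{-a})\,\nu(d\lambda)<\infty
\qquad\text{for some }a>1.
\end{equation}
Nothing is assumed about $\operatorname{div}b$, the size of $b$, or the decay of $R$ in $x$. Our main result is the following.

\begin{theorem}\label{THM:main}
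Assume \eqref{cov} and \eqref{hyp}. If $\kappa=0$, assume also that $R(0,0)$ is invertible. Then there exist a deterministic $v\in\R^d$ and a positive definite matrix $D$ such that
\[
\lim_{t\to\infty}\frac{X_t}{t}=v\quad\text{a.s.},
\]
and, as $\ep\to0$, the process $t\mapsto\ep(X_{t/\ep^2}-vt/\ep^2)$ converges in law in $C([0,\infty);\R^d)$ to a Brownian motion with covariance $D$.
\end{theorem}

Both statements refer to the joint law of $b$ and $B$. With $a=1$, condition \eqref{hyp} expresses the absolute convergence of the Taylor--Kubo integral $\int_0^\infty R(t,0)\,dt$, mode by mode. In the usual power law model of turbulent transport, one has $\omega=0$ and $\gamma=|k|^{2\beta}$, and the density of $\nu$ is $|k|^{2-2\alpha-d}$ with an ultraviolet cut-off. In that model \eqref{hyp} holds exactly when $\alpha+\beta<1$. This is the whole range in which the Taylor--Kubo integral converges, and any mixture of solenoidal and potential components is allowed.

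The question of whether \eqref{tracer} is diffusive goes back to Taylor \cite{Ta}. When $\operatorname{div}b=0$, the field seen from the particle is stationary under the law of $b$ itself \cite{PS}, and there is a well developed theory. Komorowski and Papanicolaou \cite{KPa} treated Gaussian fields with a finite range of dependence in time. Carmona and Xu \cite{CX} and Fannjiang and Komorowski \cite{FK1} treated Markov fields with a spectral gap. For Ornstein--Uhlenbeck flows, the gap was replaced by conditions of Taylor--Kubo type in \cite{FK2,KO}. We refer to \cite{KLO} for an account.

In a compressible flow the particle samples the field with a bias, and its steady state is not known in advance. Even the existence of $v$, the Stokes drift, is then a problem. Komorowski and Krupa \cite{KK} constructed a steady state for $\kappa>0$ and fields that decorrelate in finite time. Gaussian Markov fields with relaxation rates bounded away from zero were studied in \cite{FKP,KPe}, and Komorowski, Peszat and Szarek \cite{KPS} proved a weak law of large numbers for spatially periodic fields. For the related lattice problem, see for instance \cite{RV,BHT}. To our knowledge, neither conclusion of Theorem \ref{THM:main} was known for general compressible fields whose relaxation rates accumulate at zero.

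\begin{remark}\label{RMK:sharp}
The threshold in \eqref{hyp} cannot be lowered. Take $k=0$, $\omega=0$ and $\sigma=\mathbf 1_{\gamma<1}\,d\gamma\,\mathrm{Id}$. The integral in \eqref{hyp} is then finite for every $a<1$, while $X_t$ is Gaussian with variance of order $t\log t$. We do not treat the endpoint $a=1$.
\end{remark}

\subsection{Moving averages and construction of the flow}

Write $\sigma=\Sigma\,\nu$, so that $\tr\Sigma=1$. Let $H=L^2(\nu;\mathbb C^d)$, viewed as a real Hilbert space, and define $q(t,x):H\to\R^d$ for $t\ge0$ by
\begin{equation}\label{qdef}
q(t,x)\zeta=\re\int\sqrt{2\gamma}\,e^{-\gamma t+i(k\cdot x-\omega t)}\,\Sigma^{1/2}\zeta\,d\nu .
\end{equation}
Its adjoint is $q(t,x)^*z=\sqrt{2\gamma}\,e^{-\gamma t-i(k\cdot x-\omega t)}\Sigma^{1/2}z$. By It\^o's isometry, $b$ can be realised as
\begin{equation}\label{MA}
b(t,x)=\int_{-\infty}^t q(t-u,x)\,dW_u,
\end{equation}
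where $W$ is a cylindrical Wiener process on $H$. Let $U_y$ be the multiplication by $e^{ik\cdot y}$, which is a strongly continuous orthogonal group on $H$. Since $e^{-2\gamma t}\les(1+\gamma^{-a})(1+t)^{-a}$, it follows from \eqref{hyp} that
\begin{equation}\label{qhyp}
q\in C^2,\qquad q(t,x+y)=q(t,x)U_y,\qquad
\sum_{j=0}^2\int_t^\infty\|\nabla_{t,x}^jq(s,0)\|^2\,ds\les(1+t)^{-a}.
\end{equation}
The explicit form \eqref{qdef} is needed in only one step, and only when $\kappa=0$. We therefore obtain a more general statement.

\begin{theorem}\label{THM:general}
Let $b$ be given by \eqref{MA}, where $H$ is any separable real Hilbert space with a strongly continuous orthogonal group $U$, and $q$ satisfies \eqref{qhyp} for some $a>1$. If $\kappa>0$, the conclusions of Theorem \ref{THM:main} hold. If $\kappa=0$, they hold for the sum of $b$ and any independent field that satisfies the hypotheses of Theorem \ref{THM:main}.
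\end{theorem}

For an interval $J$, define the stochastic convolution
\[
Z_J(t,x)=\int_{J\cap(-\infty,t]}q(t-u,x)\,dW_u,\qquad Z=Z_{[0,\infty)}.
\]
For $t\ge0$ we have $b=Z_{(-\infty,0]}+Z$. The first term is the forecast of the field made at time $0$. We replace it by an arbitrary function $\phi$ and consider
\begin{equation}\label{flow}
dX_t=\big(\phi(t,X_t)+Z(t,X_t)\big)\,dt+\sqrt\kappa\,dB_t,\qquad X_0=0.
\end{equation}
We call $\phi$ the datum and $\Xi=(W,B)$ the noise, and we denote the law of $X$ by $P_\phi$. The forecast made at time $t$, seen from the particle, is
\begin{equation}\label{state}
\phi_t(s,x)=\phi(t+s,X_t+x)+\psi_t(s,x),\qquad
\psi_t(s,x)=Z_{[0,t]}(t+s,X_t+x).
\end{equation}
In Section \ref{SEC:bounds}, we show that $\psi_t$ stays in a fixed bounded set for most times, in spite of the bias in the position of the particle.

\subsection{The Lagrangian steady state}

Define the shift of a path by $(\theta_tX)_s=X_{t+s}-X_t$.

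\begin{theorem}\label{THM:conv}
Under the hypotheses of Theorem \ref{THM:main} or \ref{THM:general}, there exist $c>0$ and a probability measure $P_*$ on $C([0,\infty);\R^d)$, invariant and mixing for the shifts $\theta_t$, such that the solution of \eqref{tracer} satisfies
\[
\tv\big(\Law(\theta_tX),P_*\big)\les(1+t)^{-c}.
\]
\end{theorem}

When $\kappa=0$, this says that the law of the whole future of the Lagrangian velocity $b(t,X_t)$ converges in total variation to that of a stationary process. The proof also shows that the limit does not depend on the datum in \eqref{flow}.

The main step, Proposition \ref{PROP:shift}, is the construction of an adapted shift $h$ of the noise that makes the particles associated with two different data have identical increments after time $1$, and which satisfies
\[
\E\int_t^\infty\|h_u\|^2\,du\les(1+t)^{-\delta}
\]
for some $\delta>0$. If $\kappa>0$, it is enough to shift $B$. If $\kappa=0$, we have to act on $W$, and each correction excites slow modes that must be corrected in their turn. We impose the equality of the two fields only at the position of the particle. The resulting feedback obeys an energy identity, and its cost is controlled by the dissipation even though there is no spectral gap.

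Coupling by a Girsanov shift is a standard method for stochastic PDEs \cite{EMS,HMS,BKS}, and Hairer \cite{Ha} used repeated coupling attempts for noise with long memory. As in Forlano and Tolomeo \cite{FT}, we measure a state by a weighted supremum of its free evolution, and we need only a moment bound on the shift. Our use of a square summable influence of the past is analogous to the criterion of Johansson and \"Oberg \cite{JO} for $g$-measures.

The rate in Theorem \ref{THM:conv} need not be integrable. However, it also holds conditionally on the past, outside an event of very small probability. In Section \ref{SEC:clt}, we show that this is enough to run a doubling argument of the kind used by Ibragimov \cite{Ib}, and so to verify the condition of Maxwell and Woodroofe \cite{MW}.

\medskip
\noindent\textbf{Notations.}
We write $\|\cdot\|_{L^p}$ for moments, $\F_t$ for the filtration of the noise, and $\tv(P,P')=\sup_E|P(E)-P'(E)|$. The image of a measure $P$ under a map $T$ is $TP$. Implicit constants may depend on $d$, $\kappa$, the kernel $q$, and the exponents $p$ and $M$, which are arbitrarily large. Decreasing $a$ if necessary, we assume that $a<2$, and we set
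\[
\delta=\frac{a-1}{8}<\frac18,\qquad\rho=\frac12+\delta,\qquad\text{so that}\qquad\frac a2=\rho+3\delta.
\]

\section{Preliminaries}

\subsection{Function spaces}

For $\phi\in C^1([0,\infty)\times\R^d;\R^d)$, let $|\phi|_1=|\phi|+|\partial_t\phi|+|\nabla\phi|$ and
\[
\|\phi\|_r=\sup_{t\ge0,\,x\in\R^d}(1+t)^r\,\frac{|\phi|_1(t,x)}{w(t,x)},
\qquad w(t,x)=\max\Big(1,\frac{|x|}{(1+t)^2}\Big)^{1/3}.
\]
Our space of data is $\X=\{\|\phi\|_\rho<\infty\}$, with the Borel structure of $C^1_{\rm loc}$. For $s,t\ge0$, the weight satisfies
\begin{align}
w(t+s,y+x)&\le2\,w(t,y)\,w(s,x),\label{w1}\\
w(t+s,y+x)&\le w(s,x)\qquad\text{if }|y|\le t^2.\label{w2}
\end{align}
The first bound follows from the triangle inequality, and the second from $(1+t+s)^2\ge t^2+(1+s)^2$.

\begin{lemma}\label{LEM:ball}
Let $t\ge1$, $|y|\le t^2$ and $\tilde\phi(s,x)=\phi(t+s,y+x)$. Then $\|\tilde\phi\|_\rho\le t^{-\delta}\|\phi\|_{\rho+\delta}$. Moreover, if $\|\phi\|_\rho\le K$ and $\|\psi\|_{\rho+\delta}\le K_0\le K/4$, then
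\[
\|\tilde\phi+\psi\|_\rho\le K+K_0t^{-\delta}.
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{w2}. For the second, \eqref{w2} gives
\[
(1+s)^\rho\,\frac{|\tilde\phi+\psi|_1(s,x)}{w(s,x)}
\le K\Big(\frac{1+s}{1+s+t}\Big)^\rho+K_0(1+s)^{-\delta}.
\]
This is at most $K(2^{-1/2}+\frac14)\le K$ if $1+s\le t$, and at most $K+K_0t^{-\delta}$ otherwise.
\end{proof}

\subsection{The stochastic convolution}

\begin{lemma}\label{LEM:gauss}
Let $J\subset[t_0,\infty)$ be an interval, with $t_0\ge0$. Let $Y$ be a centred Gaussian field on $J\times\R^d$ such that
\[
\E|Y(z)|^2+\frac{\E|Y(z)-Y(z')|^2}{|z-z'|}\les(1+t)^{-a}
\]
for $z=(t,x)$ and $0<|z-z'|\le1$. Then $Y$ has a continuous version, and
\[
\Big\|\sup_{J\times\R^d}(1+t)^{\rho+\delta}\,\frac{|Y(t,x)|}{w(t,x)}\Big\|_{L^p}\les(1+t_0)^{-\delta}.
\]
\end{lemma}

\begin{proof}
By Kolmogorov's criterion, the supremum of $|Y|$ on a unit cube at time $t$ has $L^p$ norm $O((1+t)^{-a/2})$. For $p>3d$, we have $\sum_{x\in\Z^d}w(t,x)^{-p}\les(1+t)^{2d}$. Summing over cubes, we bound the $p$-th moment by a multiple of $\sum_{n\ge0}(1+t_0+n)^{2d-2\delta p}$. This is $O((1+t_0)^{-\delta p})$ for large $p$.
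\end{proof}

For $L\in\{1,2,4,\dots\}$, define
\[
G^L(\Xi)=\sup_{s\ge2L-1,\,x\in\R^d}(1+s)^{\rho+\delta}\,\frac{|Z_{[0,L]}|_1(s,x)}{w(s,x)}
+\mathbf 1_{L=1}\sup_{0\le s\le1,\,x\in\R^d}\Big(\frac{|Z(s,x)|}{w(s,x)}+\sqrt\kappa|B_s|\Big).
\]
This is a function of the noise on $[0,L]$.

\begin{proposition}\label{PROP:Z}
The following hold.
\begin{enumerate}
\item[(i)] Almost surely, $Z$ and $\nabla Z$ are continuous, and $|Z(t,x)|=O((1+|x|)^{1/3})$ on bounded time intervals.
\item[(ii)] If $J$ has right endpoint $t$, all moments of $\|Z_J(t+\cdot,\cdot)\|_{\rho+\delta}$ are finite, uniformly in $J$.
\item[(iii)] $\|G^L\|_{L^p}\les L^{-\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{qhyp}, the derivatives of $q$ up to order two are bounded on bounded time intervals, uniformly in $x$. Hence $Z$ and $\nabla Z$ satisfy the hypothesis of Lemma \ref{LEM:gauss} on such intervals. This gives (i) and bounds the second term of $G^1$.

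At time $t+s$ with $s\ge0$, the mean square derivatives of $Z_J$ up to order two have variance $O((1+s)^{-a})$, again by \eqref{qhyp}. Applying Lemma \ref{LEM:gauss} to $Z_J$ and its first derivatives, we obtain (ii). Part (iii) follows in the same way with $t_0=2L-1$, because $1+s-L\ge\frac12(1+s)$ for $s\ge t_0$.
\end{proof}

\section{Well-posedness and long time bounds}\label{SEC:bounds}

\subsection{The flow and its Markov property}

For $\phi\in\X$, the drift in \eqref{flow} is continuous, locally Lipschitz in $x$ and of sublinear growth. Thus \eqref{flow} has a unique global solution, which is adapted and is a measurable function of $(\phi,\Xi)$. Let
\[
\Xi^t=\big(U_{X_t}(W_{t+\cdot}-W_t),\,B_{t+\cdot}-B_t\big).
\]
The operator $U_{X_t}$ is orthogonal and $\F_t$-measurable, so $\Xi^t$ is a copy of $\Xi$ independent of $\F_t$. Since $q(s,X_t+x)=q(s,x)U_{X_t}$, the path $\theta_tX$ solves \eqref{flow} with datum $\phi_t$ and noise $\Xi^t$. Therefore
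\begin{equation}\label{markov}
\Law(\theta_tX\,|\,\F_t)=P_{\phi_t}.
\end{equation}
The same holds at integer valued stopping times.

\subsection{Long time bounds}

The drift of the particle at time $t$ is $\phi_t(0,0)$. For integers $n\ge0$, let
\[
V_n=1+\sup_{n\le t\le n+1}\big(|X_t-X_n|+|\phi_t(0,0)|\big).
\]
The aim of this subsection is the following result.

\begin{proposition}\label{PROP:bounds}
There exists $K_0\ge1$ such that the following hold for every $K\ge1$ and every datum with $\|\phi\|_\rho\le K$.
\begin{enumerate}
\item[(i)] Each moment of $V_n$ and of $\|\psi_t\|_{\rho+\delta}$ is bounded in terms of $K$, uniformly in $n$ and $t$.
\item[(ii)] Call an integer $n$ \emph{good} if $\|\psi_n\|_{\rho+\delta}\le K_0$ and $|X_n|\le n^2$. For integers $N\ge\ell\ge K^3$, at least two thirds of the integers in $[N,N+\ell)$ are good, outside an event of probability at most $C_M\ell^{-M}$. The constant $C_M$ does not depend on $K$.
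\end{enumerate}
\end{proposition}

We split the noise according to its age. A dyadic interval is a set $I=[u,u+2^j]$ with $j\ge0$ and $u\in2^j\Z$, $u\ge0$. For such an interval, put
\[
G_I=G^{|I|}(\Xi^u).
\]
This variable has the law of $G^{|I|}$, is independent of $\F_u$, and is $\F_{u+|I|}$-measurable. In particular, the $G_I$ with a given length are independent.

Let $\W_n$ be the family of maximal dyadic intervals such that $n-\sup I\ge|I|-1$. These intervals partition $[0,n]$. By maximality, $n-\sup I<3|I|$ for $I\in\W_n$. Hence $\W_n$ contains at most three intervals of each length, and a given $I$ belongs to $\W_n$ for at most $3|I|$ values of $n$. Define
\[
A_n=1+G_{[n,n+1]}+\sum_{I\in\W_n}G_I,\qquad
\Theta_n=\sum_{i=0}^n\frac{A_i^6}{(1+n-i)^2}.
\]
By Proposition \ref{PROP:Z}(iii), both are bounded in every $L^p$, uniformly in $n$ and $\phi$.

\begin{lemma}\label{LEM:pathwise}
If $\|\phi\|_\rho\le K$, then
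\begin{equation}\label{pathwise}
V_n^2+\|\psi_n\|_{\rho+\delta}^3\les\Theta_n+K^6(1+n)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_n=\max_{0\le i\le n}V_i/(1+n-i)$. For integers $0\le u\le n$, we have
\[
|X_n-X_u|\le\sum_{u\le i<n}V_i\le(1+n-u)^2Y_n,
\]
so that $w(n-u,X_n-X_u)\le Y_n^{1/3}$. If $I\in\W_n$ has left endpoint $u$, then $n-u\ge2|I|-1$. By the definition of $G_I$ and \eqref{w1},
\[
|Z_I|_1(n+s,X_n+x)\le2G_IY_n^{1/3}(1+s)^{-\rho-\delta}w(s,x).
\]
Summing over $I\in\W_n$ gives
\begin{equation}\label{psibound}
\|\psi_n\|_{\rho+\delta}\le2A_nY_n^{1/3}.
\end{equation}

For $t\in[n,n+1]$, the drift equals
\[
\phi(t,X_t)+\psi_n(t-n,X_t-X_n)+Z_{[n,n+1]}(t,X_t),
\]
and $w(t-n,X_t-X_n)\le V_n^{1/3}$. We estimate the first term by \eqref{w1} and the second by \eqref{psibound}. The third term and the Brownian increment are controlled by $G_{[n,n+1]}$. With $\tilde A_n=A_n+K(1+n)^{-1/3}$, we obtain $V_n\les\tilde A_nY_n^{1/3}V_n^{1/3}$, that is,
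\[
V_n\les\tilde A_n^{3/2}Y_n^{1/2}.
\]
For $i\le n$, we have $Y_i\le(1+n-i)Y_n$. Hence
\[
Y_n\les Y_n^{1/2}\max_{i\le n}\frac{\tilde A_i^{3/2}}{(1+n-i)^{1/2}}.
\]
Since $(1+i)(1+n-i)\ge1+n$, this yields $Y_n^2\les\Theta_n+K^6(1+n)^{-2}$. Finally, $V_n\le Y_n$, and $\|\psi_n\|^3_{\rho+\delta}\les A_n^6+Y_n^2$ by \eqref{psibound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:bounds}]
At integer times, (i) follows from \eqref{pathwise}. For $t\in[n,n+1]$, \eqref{w1} gives
\[
\|\psi_t\|_{\rho+\delta}\le2V_n^{1/3}\big(\|\psi_n\|_{\rho+\delta}
+\|Z_{[n,t]}(t+\cdot,X_n+\cdot)\|_{\rho+\delta}\big).
\]
The last term is bounded by Proposition \ref{PROP:Z}(ii), applied to the noise $\Xi^n$.

We turn to (ii). The variables $\tilde G_I=(|I|^\delta G_I)^6$ are bounded in every $L^p$. By H\"older's inequality, $A_i^6\les1+\sum_I|I|^{-3\delta}\tilde G_I$, where the sum runs over the intervals that occur in $A_i$. The average of $\Theta_n$ over $[N,N+\ell)$ is a combination of the $A_i^6$ with deterministic weights, which are at most $2/\ell$ and have sum at most $2$. Therefore
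\begin{equation}\label{average}
\frac1\ell\sum_{n=N}^{N+\ell-1}\Theta_n\les1+\sum_{j\ge0}2^{-3\delta j}\sum_{|I|=2^j}c_I\tilde G_I,
\end{equation}
where the $c_I\ge0$ are deterministic, $c_I\les|I|/\ell$, and $\sum_{|I|=2^j}c_I\les1$. The right hand side has bounded mean. By independence and the Marcinkiewicz--Zygmund inequality,
\[
\Big\|\sum_{|I|=2^j}c_I(\tilde G_I-\E\tilde G_I)\Big\|_{L^p}
\les\Big(\sum_{|I|=2^j}c_I^2\Big)^{1/2}\les\min(1,2^j/\ell)^{1/2}.
\]
As $3\delta<\frac12$, the right hand side of \eqref{average} differs from its mean by $O(\ell^{-3\delta})$ in every $L^p$. We combine this with \eqref{pathwise} and $N\ge K^3$. Outside an event of probability $O(\ell^{-M})$, the average of $\|\psi_n\|^3_{\rho+\delta}$ over $[N,N+\ell)$ is then at most a constant $C_1\ge1$ that does not depend on $K$. We take $K_0=(3C_1)^{1/3}$.

It remains to bound $X_n$. By \eqref{pathwise}, $\|X_n\|_{L^p}\les n\log(2+n)$ for $n\ge K^3$. Hence $\sum_{n\ge\ell}\PP(|X_n|>n^2)\les\ell^{-M}$.
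\end{proof}

\section{Convergence to the steady state}

\subsection{Entropy estimates}

We use the following standard bound.

\begin{lemma}\label{LEM:entropy}
Let $\Xi$ be a cylindrical Wiener process and let $h$ be progressively measurable, with $\mathcal E=\E\int_0^\infty\|h_t\|^2dt<\infty$. Then the law of $\Xi'=\Xi+\int_0^\cdot h_t\,dt$ is absolutely continuous with respect to that of $\Xi$, and
\[
\tv(\Law\Xi',\Law\Xi)\le\min\big(\tfrac12\sqrt{\mathcal E},\,1-\tfrac12e^{-\mathcal E/2}\big).
\]
\end{lemma}

Indeed, the relative entropy of $\Law\Xi'$ with respect to $\Law\Xi$ is at most $\mathcal E/2$. See \cite[Appendix A]{BKS} for the finite dimensional case; the general case follows by taking the supremum over finite dimensional projections. The two bounds are then the inequalities of Pinsker and of Bretagnolle and Huber \cite[Section 2.4]{Ts}. By absolute continuity, the solution of \eqref{flow} with noise $\Xi'$ is well defined, and it is obtained by substituting $d\Xi+h\,dt$ for $d\Xi$.

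\subsection{Construction of the shift}

\begin{proposition}\label{PROP:shift}
Let $\|\phi\|_\rho,\|\phi'\|_\rho\le K$. Let $y\in C^2([0,\infty);\R^d)$ be constant on $[1,\infty)$, with
\[
\|y\|_{C^2}\le K,\qquad y(0)=0,\qquad\dot y(0)=\phi'(0,0)-\phi(0,0).
\]
Let $X$ solve \eqref{flow} with datum $\phi$ and noise $\Xi$, and consider the Wiener process $\tilde\Xi=(\int_0^\cdot U_{-y(u)}dW_u,B)$. Then there exists a continuous adapted process $h$ such that $X'=X+y$ solves \eqref{flow} with datum $\phi'$ and noise $\Xi'=\tilde\Xi+\int_0^\cdot h_u\,du$. Moreover,
\begin{equation}\label{cost}
\E\int_t^\infty\|h_u\|^2du\le C(K)(1+t)^{-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $F\preceq F'$ means that $F\le AF'$ for all $t$, where $A$ is a random variable that does not depend on $t$ and whose moments are bounded in terms of $K$.

\smallskip\noindent\emph{Step 1: the mismatch.}
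Define
\[
m(t,x)=\phi'(t,x+y(t))-\phi(t,x)-\dot y(t)
+\int_0^t\big[q(t-u,x+y(t)-y(u))-q(t-u,x)\big]\,dW_u .
\]
The velocity field with datum $\phi'$ and noise $\tilde\Xi$ takes the value
\[
\phi(t,x)+Z(t,x)+\dot y(t)+m(t,x)
\]
at the point $(t,x+y(t))$. Set $\mu(t)=m(t,X_t)$ and write $h=(h^W,h^B)$. Then $X'$ solves the required equation provided that
\begin{equation}\label{constraint}
\mu(t)+\int_0^tq(t-u,X'_t)\,h^W_u\,du+\sqrt\kappa\,h^B_t=0 .
\end{equation}

The integrand in the definition of $m$ vanishes at $u=t$, so the first derivatives of the stochastic integral are obtained by differentiating the integrand. The integrand also vanishes for $u\ge1$. By \eqref{qhyp}, Lemma \ref{LEM:gauss} applies to the integral and to its first derivatives. Together with \eqref{w1}, this gives $\|m\|_\rho\preceq1$. By Proposition \ref{PROP:bounds}(i), $V_{\lfloor t\rfloor}\preceq(1+t)^{\delta/4}$, and in particular $w(t,X_t)\preceq1$. Hence
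\begin{equation}\label{mu}
|\mu(t)|\preceq(1+t)^{-\frac12-\delta}.
\end{equation}
If $\kappa>0$, we take $h^W=0$ and $h^B=-\mu/\sqrt\kappa$, and the proof is complete.

\smallskip\noindent\emph{Step 2: the feedback for $\kappa=0$.}
We now use \eqref{qdef}. In the setting of Theorem \ref{THM:general}, we take $h^W$ in the summand of $H$ on which $q$ has this form, and we restrict $q$ to that summand. The paths $X$ and $\mu$ are $C^1$, we have $\mu(0)=0$, and
\begin{equation}\label{mudot}
\Upsilon_t:=1+|\dot X'_t|\preceq(1+t)^{\delta/4},\qquad
|\dot\mu(t)|\preceq(1+t)^{-\frac12-\frac34\delta}.
\end{equation}
Let $\pi_t=q(0,X'_t)$. The matrix
\[
Q=\pi_t\pi_t^*=2\re\int\gamma\,d\sigma
\]
is constant. It is invertible because $\gamma>0$ and $R(0,0)=\re\int d\sigma$ is invertible. We look for a shift of the form $h^B=0$, $h^W_t=\pi_t^*f_t$, with $f_t\in\R^d$. Put
\[
\zeta_t=\int_0^te^{-(\gamma+i\omega)(t-u)}\,\pi_u^*f_u\,du\in H.
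\]
Then \eqref{constraint} reads $\pi_t\zeta_t=-\mu(t)$. Both sides vanish at $t=0$, so we may differentiate and solve instead
\begin{equation}\label{volterra}
Qf_t+\Lambda_t\zeta_t=-\dot\mu(t),\qquad
\Lambda_t=(\partial_tq+\dot X'_t\cdot\nabla q)(0,X'_t).
\end{equation}
This is a Volterra equation of the second kind for $f$, with a continuous kernel. It has a unique continuous solution, which is adapted.

The factor $\sqrt\gamma$ in \eqref{qdef} and the Cauchy--Schwarz inequality give
\[
|\Lambda_t\zeta|\le\Big(2\int|\gamma+i\omega-ik\cdot\dot X'_t|^2\,d\nu\Big)^{1/2}\|\sqrt\gamma\,\zeta\|
\les\Upsilon_t\|\sqrt\gamma\,\zeta\|.
\]
Therefore
\begin{equation}\label{fbound}
|f_t|\les|\dot\mu(t)|+\Upsilon_t\|\sqrt\gamma\,\zeta_t\|.
\end{equation}
We also have, for every $\lambda$,
\begin{equation}\label{pointwise}
|\zeta_t(\lambda)|^2\le\Big(\int_0^t\sqrt{2\gamma}\,e^{-\gamma(t-u)}|f_u|\,du\Big)^2\le\int_0^t|f_u|^2du.
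\end{equation}

\smallskip\noindent\emph{Step 3: the cost.}
Since $\dot\zeta_t=-(\gamma+i\omega)\zeta_t+\pi_t^*f_t$, we have the energy identity
\[
\frac12\frac d{dt}\|\zeta_t\|^2+\|\sqrt\gamma\,\zeta_t\|^2=f_t\cdot\pi_t\zeta_t=-f_t\cdot\mu(t).
\]
By \eqref{fbound} and Young's inequality, followed by \eqref{mu} and \eqref{mudot},
\begin{equation}\label{energy}
\frac d{dt}\|\zeta_t\|^2+\|\sqrt\gamma\,\zeta_t\|^2
\les|\mu||\dot\mu|+\Upsilon_t^2|\mu|^2\preceq(1+t)^{-1-\frac32\delta}.
\end{equation}
Thus $\int_0^\infty\|\sqrt\gamma\,\zeta_u\|^2du\preceq1$, and \eqref{fbound} gives the preliminary bound $\int_0^t|f_u|^2du\preceq(1+t)^{\delta/2}$.

To improve it, we separate the modes with $\gamma<(1+t)^{-1}$. By \eqref{hyp}, they have $\nu$-measure $O((1+t)^{-a})$. Hence, by \eqref{pointwise},
\[
\|\zeta_t\|^2-(1+t)\|\sqrt\gamma\,\zeta_t\|^2
\le\int_{\gamma<(1+t)^{-1}}|\zeta_t|^2d\nu\preceq(1+t)^{-a+\delta/2}.
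\]
Adding $(1+t)$ times \eqref{energy}, we find
\[
\frac d{dt}\big[(1+t)\|\zeta_t\|^2\big]\preceq(1+t)^{-\frac32\delta},
\qquad\text{so}\qquad\|\zeta_t\|^2\preceq(1+t)^{-\frac32\delta}.
\]
Integrating \eqref{energy} over $[t,\infty)$ now gives $\int_t^\infty\|\sqrt\gamma\,\zeta_u\|^2du\preceq(1+t)^{-\frac32\delta}$. By \eqref{fbound} and \eqref{mudot},
\[
\int_t^{2t+1}|f_u|^2du\preceq(1+t)^{-\delta}.
\]
Since $\|h_u\|^2=f_u\cdot Qf_u$, a sum over dyadic scales proves \eqref{cost}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:conv}}

Define
\[
\Delta(T,K)=\sup_{\|\phi\|_\rho,\|\phi'\|_\rho\le K}\tv(\theta_TP_\phi,\theta_TP_{\phi'}).
\]
This quantity is nonincreasing in $T$.

\begin{proposition}\label{PROP:mix}
We have $\Delta(T,4K_0)\les(1+T)^{-\delta/4}$.
\end{proposition}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{THM:conv}]
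Let $\phi$ be a random datum independent of the noise. We claim that the solution of \eqref{flow} satisfies
\begin{equation}\label{claim}
\tv\big(\Law(\theta_TX),\theta_TP_0\big)\les\big(1+\E\|\phi\|_{\rho+\delta}\big)(1+T)^{-\delta/4}.
\end{equation}
We may assume that $n=\lfloor T/4\rfloor$ is large. By Markov's inequality and conditioning, it is enough to consider a deterministic $\phi$ with $\|\phi\|_{\rho+\delta}\le n^\delta$. Run an independent solution with datum $0$, and apply Proposition \ref{PROP:bounds}(ii) to both solutions with $K=n^\delta$ and $N=\ell=n$. Outside an event of probability $O(n^{-1})$, they have a common good time in $[n,2n)$. At the first such time, both forecasts have $\|\cdot\|_\rho$-norm at most $K_0+1$, by Lemma \ref{LEM:ball}. By \eqref{markov}, the distance in \eqref{claim} is at most $\Delta(T-2n,4K_0)+O(n^{-1})$, which proves the claim.

For real $r\ge0$, the measure $\theta_{T+r}P_0$ is the law of $\theta_TX$ when the datum is distributed as the forecast $\psi_r$ of the solution with datum $0$. By \eqref{claim} and Proposition \ref{PROP:bounds}(i),
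\[
\sup_{r\ge0}\tv(\theta_{T+r}P_0,\theta_TP_0)\les(1+T)^{-\delta/4}.
\]
Hence $\theta_TP_0$ converges in total variation, at this rate, to a shift invariant measure $P_*$. The solution of \eqref{tracer} corresponds to the datum $Z_{(-\infty,0]}$, to which \eqref{claim} applies by Proposition \ref{PROP:Z}(ii). The mixing property of $P_*$ is part of Lemma \ref{LEM:decor} below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:mix}]
We show that there exists $\vartheta<1$ such that
\begin{equation}\label{recursion}
\Delta(T,K)\le\vartheta\,\Delta(T-2n,K+K_0n^{-\delta})+Cn^{-\delta/2}
\end{equation}
for all $K\in[4K_0,5K_0]$, all integers $n\ge(5K_0)^3$, and all $T\ge2n$. The proposition follows by taking $n=\lfloor\sqrt{T/2}\rfloor$ and iterating \eqref{recursion} $\lfloor n^\delta\rfloor$ times, starting from $K=4K_0$.

Let $\|\phi\|_\rho,\|\phi'\|_\rho\le K$. Choose $y$ as in Proposition \ref{PROP:shift}, with $\|y\|_{C^2}\les K_0$, and let $h$, $\Xi'$ and $X'$ be given by that proposition. Denote by $\phi_n$ and $\phi'_n$ the forecasts associated with $(\phi,\Xi)$ and $(\phi',\Xi')$. Conditionally on $\F_n$, the path $\theta_nX=\theta_nX'$ has law $P_{\phi_n}$. It also solves \eqref{flow} with datum $\phi'_n$, driven by a Wiener process plus a drift of norm $\|h_{n+\cdot}\|$. Applying Lemma \ref{LEM:entropy} conditionally on $\F_n$, and then \eqref{cost}, we obtain
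\begin{equation}\label{tail}
\E\,\tv(P_{\phi_n},P_{\phi'_n})\les n^{-\delta/2}.
\end{equation}

By Lemma \ref{LEM:entropy} and \eqref{cost}, we also have $\tv(\Law\Xi',\Law\Xi)\le\vartheta$, where $\vartheta<1$ does not depend on $\phi$, $\phi'$ or $n$. By maximal coupling, on an extension of the probability space there is a process $\Xi''$ on $[0,n]$, with the law of $\Xi$, such that the event
\[
E=\{\Xi''=\Xi'\text{ on }[0,n]\}
\]
has probability at least $1-\vartheta$. After time $n$, we continue $\Xi$ and $\Xi''$ with new independent Wiener increments. Let $X''$ be the solution with datum $\phi'$ and noise $\Xi''$. Then $X$ and $X''$ have laws $P_\phi$ and $P_{\phi'}$.

On $E$, the forecast of $X''$ at time $n$ is $\phi'_n$. By \eqref{markov} and \eqref{tail}, this event contributes $O(n^{-\delta/2})$ to $\tv(\theta_TP_\phi,\theta_TP_{\phi'})$.

On $E^c$, we wait for the first integer in $[n,2n)$ that is good for both $X$ and $X''$. By Proposition \ref{PROP:bounds}(ii), such an integer exists outside an event of probability $O(n^{-1})$. At that time, both forecasts have norm at most $K+K_0n^{-\delta}$, by Lemma \ref{LEM:ball}. By \eqref{markov}, the contribution of $E^c$ is therefore at most
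\[
\vartheta\,\Delta(T-2n,K+K_0n^{-\delta})+O(n^{-1}).
\]
This proves \eqref{recursion}.
\end{proof}

\section{The invariance principle}\label{SEC:clt}

We extend $P_*$ to paths indexed by $\R$ with stationary increments, and we let $\G_n$ be the $\sigma$-algebra generated by the increments before time $n$. In this section, $\E_*$ and $\|\cdot\|_{L^p}$ refer to $P_*$. Since $\theta_nP_0\to P_*$ in total variation, Proposition \ref{PROP:bounds}(i) shows that $\sup_{0\le t\le1}|X_t|$ belongs to every $L^p$.

\subsection{Decay of correlations}

\begin{lemma}\label{LEM:decor}
Let $c=\delta/8$. If $F\in L^4$ is a function of $(X_t)_{t\ge0}$ with $\E_*F=0$, then for every integer $L\ge1$,
\begin{equation}\label{decor}
\big\|\E_*[F\circ\theta_L\,|\,\G_0]\big\|_{L^2}\les L^{-c}\|F\|_{L^2}+L^{-2}\|F\|_{L^4}.
\end{equation}
In particular, $P_*$ is mixing.
\end{lemma}

\begin{proof}
We may assume that $F$ is bounded and $L\ge2$. Consider the solution with datum $0$, and let $N\ge\ell=\lfloor L/2\rfloor$. At a good time, its forecast has norm at most $K_0$. We apply \eqref{markov} at the first good time in $[N,N+\ell)$. By Proposition \ref{PROP:mix} and the convergence of $\theta_TP_0$,
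\[
\tv\big(\Law(\theta_{N+L}X\,|\,\F_N),P_*\big)\le CL^{-2c}+\Gamma,
\]
where $\Gamma$ is the conditional probability that there is no such time. By Proposition \ref{PROP:bounds}(ii), $\E\Gamma^2\le\E\Gamma\les L^{-8}$.

For any two probability measures, the Cauchy--Schwarz inequality gives
\[
\Big|\int F\,d(P-P')\Big|^2\le2\,\tv(P,P')\int F^2\,d(P+P').
\]
With $F_N=F(\theta_{N+L}X)$, it follows that
\[
\E\big|\E[F_N|\F_N]\big|^2\les L^{-2c}\big(\E F_N^2+\E_*F^2\big)+L^{-4}\big(\E F_N^4+\E_*F^4\big)^{1/2}.
\]
Let $F'$ be a bounded function of the increments on an interval $[-j,0]$. We test $F_N$ against the same function of the increments on $[N-j,N]$, and let $N\to\infty$. By convergence in total variation,
\[
\big|\E_*[F'\cdot F\circ\theta_L]\big|\les\|F'\|_{L^2}\big(L^{-c}\|F\|_{L^2}+L^{-2}\|F\|_{L^4}\big).
\]
Such functions $F'$ are dense in $L^2(\G_0)$, so \eqref{decor} follows.
\end{proof}

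Set $v=\E_*X_1$. Fix a unit vector $e$, and define
\[
S_n=e\cdot(X_n-nv),\qquad s(n)=\|S_n\|_{L^2},\qquad r(n)=\big\|\E_*[S_n|\G_0]\big\|_{L^2}.
\]

\begin{lemma}\label{LEM:doubling}
We have $s(n)\les n^{1/2}$ and $r(n)\les n^{1/2-c}$. Moreover, if $s(n)=o(n^{1/2})$, then $s(n)$ is bounded.
\end{lemma}

\begin{proof}
Split $[1,n]$ at the powers of two. The piece that starts at $2^i$ has length $n_i=\min(2^i,n-2^i)$. Since $\|S_n\|_{L^4}\les n$, \eqref{decor} gives
\begin{equation}\label{rbound}
r(n)\les1+\sum_{2^i<n}2^{-ci}s(n_i).
\end{equation}
From $S_{2n}=S_n+S_n\circ\theta_n$, we get $|s(2n)^2-2s(n)^2|\le2s(n)r(n)$. Hence
\begin{equation}\label{double}
\Big|\frac{s(2n)}{\sqrt{2n}}-\frac{s(n)}{\sqrt n}\Big|\le\frac{r(n)}{\sqrt n}.
\end{equation}
Let $M_j=1+\max_{i\le j}2^{-i/2}s(2^i)$. By \eqref{rbound}, $r(2^j)\les2^{(1/2-c)j}M_j$, so \eqref{double} gives $M_{j+1}\le(1+C2^{-cj})M_j$. Thus $M_j$ is bounded. By subadditivity and the binary expansion of $n$, we obtain $s(n)\les n^{1/2}$. The bound on $r(n)$ then follows from \eqref{rbound}.

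Suppose now that $s(n)=o(n^{1/2})$. Summing \eqref{double} yields
\[
s(n)\le\sum_{j\ge0}2^{-j/2}r(2^jn).
\]
If $s(n)\les n^\eta$ for some $\eta\in[0,\frac12]$, then \eqref{rbound} gives $r(n)\les n^{\eta'}$ with $\eta'=\max(\eta-c/2,0)<\frac12$. Therefore $s(n)\les n^{\eta'}$. Starting from $\eta=\frac12$, we reach $\eta=0$ in finitely many steps.
\end{proof}

\begin{lemma}\label{LEM:unbounded}
The sequence $s(n)$ is unbounded.
\end{lemma}

\begin{proof}
Fix a smooth path $y$ that vanishes on $(-\infty,0]$ and equals $e$ on $[1,\infty)$. For integers $j\ge0$, let $T_j$ be the map that adds $y(\cdot-j)$ to a path on $[0,\infty)$. We first show that
\begin{equation}\label{overlap}
\sup_j\tv(P_*,T_jP_*)<1.
\end{equation}
Consider the solution with datum $0$. By Proposition \ref{PROP:bounds}(i), there exists $K$ such that $\PP(\|\psi_N\|_\rho\le K)\ge\frac12$ for all $N$. By Proposition \ref{PROP:shift} with $\phi'=\phi$, and Lemma \ref{LEM:entropy}, there exists $\vartheta<1$ such that $\tv(P_\phi,T_0P_\phi)\le\vartheta$ whenever $\|\phi\|_\rho\le K$. Conditioning on $\F_N$, we find
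\[
\tv(\theta_{N-j}P_0,T_j\theta_{N-j}P_0)\le\tfrac12(1+\vartheta).
\]
Letting $N\to\infty$ proves \eqref{overlap}.

Suppose that $s(n)$ is bounded, and let $g$ be a weak limit point in $L^2$ of $N^{-1}\sum_{n\le N}S_n$. Then $g$ is a function of $(X_t)_{t\ge0}$, and $g=S_n+g\circ\theta_n$ a.s.\ for every $n$. Given $\ep>0$, choose $j$ and a function $g_j$ of $(X_t)_{0\le t\le j}$ such that $P_*(|g-g_j|\ge\frac12)\le\ep$. The event
\[
E=\big\{|g_j-S_{j+1}-g\circ\theta_{j+1}|<\tfrac12\big\}
\]
then has probability at least $1-\ep$. The map $T_j$ leaves $g_j$ and $g\circ\theta_{j+1}$ unchanged, and it increases $S_{j+1}$ by $1$. Thus $E$ and $T_j^{-1}E$ are disjoint, and $\tv(P_*,T_jP_*)\ge1-2\ep$. For small $\ep$, this contradicts \eqref{overlap}.
\end{proof}

\subsection{Proof of Theorems \ref{THM:main} and \ref{THM:general}}

We recall the criterion that we use. Let $S_n$ be the partial sums of a stationary, ergodic, centred and square integrable sequence, adapted to a stationary filtration $(\G_n)$. Suppose that
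\[
\sum_{n\ge1}n^{-3/2}\,\big\|\E[S_n|\G_0]\big\|_{L^2}<\infty.
\]
Then $S_n$ differs by $o(\sqrt n)$ in $L^2$ from a martingale with stationary ergodic increments \cite{MW}. Moreover, $n^{-1/2}S_{\lfloor nt\rfloor}$ converges in law, as a process, to a Brownian motion with variance $\lim_n\E S_n^2/n$ \cite{PU}.

\begin{proof}[Proof of Theorems \ref{THM:main} and \ref{THM:general}]
We first work under $P_*$. The oscillation of $X$ on a unit interval has all moments, so it is enough to consider integer times. By Lemma \ref{LEM:decor} and Birkhoff's theorem, $X_t/t\to v$ a.s.

By Lemma \ref{LEM:doubling}, the criterion above applies in every direction $e$. The rescaled processes are therefore tight. The martingale approximation of each coordinate and the multivariate martingale central limit theorem identify the limit as a Brownian motion. Its covariance satisfies
\[
e\cdot De=\lim_{n\to\infty}\frac{s(n)^2}{n},
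\]
which is positive by Lemmas \ref{LEM:doubling} and \ref{LEM:unbounded}.

Now let $X$ solve \eqref{tracer}. By Theorem \ref{THM:conv}, we can couple $\theta_TX$ with a path $X^*$ of law $P_*$ so that they coincide outside an event of probability $O((1+T)^{-\delta/4})$. When they coincide,
\[
X_t=X_T+X^*_{t-T}\qquad\text{for all }t\ge T.
\]
For fixed $T$, neither the initial piece of the path nor the delay $T$ affects the law of large numbers or the diffusive limit. Letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
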